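\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open-problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}

\title{Bi-Arc Digraphs and Min Orderings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bi-arc digraphs are the digraphs with a min ordering, or equivalently with a conservative semilattice polymorphism. Hell, Rafiey and Rafiey characterized them by the absence of strong circuits in the pair digraph, and gave an algorithm that finds a min ordering in time quadratic in the number of arcs. Their proof is a long analysis of circuits of arbitrary length.

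We give a short, self-contained proof of both the characterization and the time bound. The proof studies only directed triangles. The algorithm solves one 2-SAT instance, keeps a minimal part of the solution, and then lists the vertices greedily.
\end{abstract}

\tableofcontents

\section{Background and Motivation}

\subsection{Algebraic motivation}
The complexity of a constraint satisfaction problem is governed by the polymorphisms of its template. A semilattice polymorphism, for instance, makes the problem polynomial \cite{JCG}. This leads to the \emph{meta-question} of deciding whether a given structure has a polymorphism of a given kind. For conservative semilattice (CSL) polymorphisms the meta-question is NP-complete, even when all relations are at most binary \cite{CL}. The case of one binary relation, that is, of a digraph, was raised in \cite{BDFG} and settled by Hell, Rafiey and Rafiey \cite{HRR}.

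\subsection{Graph theoretic motivation}
A CSL operation is the minimum with respect to a linear order. The orders for which this operation is a polymorphism of a digraph are its \emph{min orderings}. The digraphs that have one are the \emph{bi-arc digraphs}, also known as signed-interval digraphs \cite{HHMR}. They include interval graphs, adjusted interval digraphs and two-directional orthogonal ray graphs.

For reflexive digraphs \cite{FHHR} and for bipartite graphs \cite{HMNR,BBHJR}, the only obstruction to a min ordering is an invertible pair. Takaoka \cite{Tak} reproved the reflexive case by removing the directed triangles from a tournament supplied by 2-SAT. General digraphs have further obstructions, and the only proof we know for them is that of \cite{HRR}.

\subsection{Our contributions}
We give a new proof of the main result of \cite{HRR} (Theorems 1.2 and 4.2 there). The terms are defined in Section~\ref{sec:prelim}.

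\begin{theorem}[Main Theorem]\label{thm:main}
A digraph $H$ has a min ordering if and only if its pair digraph $H^+$ has no strong circuit. A min ordering or a strong circuit can be found in time $O(|A(H)|^2)$, apart from the time needed to list isolated vertices. In particular, whether a digraph has a CSL polymorphism can be decided in polynomial time.
\end{theorem}

The proof in \cite[Sections 7--9]{HRR} analyses minimal circuits of every length, divides the balanced pairs into layers, and follows minimal chains through repeated transitive closures. Three ideas replace this analysis.
\begin{enumerate}
\item A minimal set of pairs takes care of all the one-way implications in $H^+$. The remaining choices are then independent of one another.
\item The unbalanced choices are all made at once, by comparing two sets of vertices.
\item The balanced choices are made in an order for which it suffices to avoid triangles.
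\end{enumerate}
The argument also shows that a min ordering can be built greedily. The algorithm therefore computes no heights, layers or transitive closures.

Several ingredients come from earlier work. The pair digraph, strong circuits and the separation of balanced from unbalanced components are taken from \cite{HRR}, and Lemma~\ref{lem:four} is a version for triangles of Lemma~7.2 there. Lemma~\ref{lem:climb} is classical \cite{HHMN}, and its proof is the usual parity argument for mountain climbing (see \cite{GPY}). Moving a triangle along an implication class is standard in the theory of transitive orientations \cite{Gol}, and our tie-breaking rule is in the spirit of \cite{HH}. The use of triangles and of a chord of a four-cycle has a precedent in \cite{Tak}. Lemma~\ref{lem:local} is related to an observation on shortest circuits in \cite{BBHJR}. We prove everything we use, except that strong components can be found in linear time.

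\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Graph notation}
Throughout, $H=(V,A)$ is a digraph, possibly with loops, with $n$ vertices and $m$ arcs. The out- and in-neighbourhoods of $x$ are $N^+(x)$ and $N^-(x)$. The letter $N$ stands for either $N^+$ or $N^-$. A linear order $<$ on $V$ is a \emph{min ordering} if
\[
uv,\ u'v'\in A,\quad u<u',\quad v'<v\quad\Longrightarrow\quad uv'\in A .
\]

Each step of a \emph{walk} in a digraph is designated as \emph{forward} (along an arc) or \emph{backward} (against an arc). We also call these $N^+$-steps and $N^-$-steps. The \emph{net length} is the number of forward steps minus the number of backward steps. Two walks are \emph{congruent} if they have the same sequence of designations. A walk of net length $h\ge0$ is \emph{constricted} if all its prefixes have net length between $0$ and $h$.

A \emph{component} means a weakly connected component. It is \emph{balanced} if all its closed walks have net length zero. In that case its vertices split into nonempty \emph{levels} $0,\dots,h$, with every arc going up one level. We call $h$ its \emph{height}, level $0$ its \emph{bottom}, and level $h$ its \emph{top}. An unbalanced component has height $\infty$, and each of its vertices starts walks of every integer net length.

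\subsection{Pair digraph}
A \emph{pair} is an ordered pair of distinct vertices. The \emph{dual} of $p=(x,y)$ is $\bar p=(y,x)$, and the dual of a set of pairs is taken elementwise.

\begin{definition}[The pair digraph]
The vertices of $H^+$ are the pairs. There is an arc $(x,y)\to(x',y')$ if, for some $N$, we have $x'\in N(x)$ and $y'\in N(y)\setminus N(x)$.
\end{definition}

Note that $p\to q$ if and only if $\bar q\to\bar p$. A set of pairs is \emph{closed} if no arc of $H^+$ leaves it. It is \emph{asymmetric} if it contains at most one of $p,\bar p$ for each $p$, and a \emph{tournament} if it contains exactly one. We identify a linear order with the tournament $\{(x,y):x<y\}$. Comparing the definitions, \emph{a linear order is a min ordering if and only if it is closed}.

A \emph{circuit} is a sequence of pairs $(x_0,x_1),(x_1,x_2),\dots,(x_k,x_0)$. It is \emph{strong} if all its pairs lie in one strong component of $H^+$. A pair $p$ is \emph{invertible} if $p,\bar p$ is a strong circuit.

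\subsection{Classes and mates}
For $k=2,3$, let $H_k$ be the following digraph on the $k$-tuples of distinct vertices. There is an arc from $(x_1,\dots,x_k)$ to $(x'_1,\dots,x'_k)$ if $x_ix'_j\in A$ holds exactly when $i=j$.

\begin{definition}[Class]
A \emph{class} is a component of $H_2$. For a class $C$, let $\tail(C)$ and $\head(C)$ be the sets of first and of second entries of its pairs. We call $C$ \emph{circular} if $\tail(C)=\head(C)$.
\end{definition}

We write $[p]$ for the class of $p$, and $[S]$ for the union of the classes that meet a set $S$. The dual of a class is a class. Every step in $H_2$, forward or backward, is an arc of $H^+$. Hence each class lies in one strong component of $H^+$, and every closed set is a union of classes.

\begin{definition}[Mates]
The pair $(x',y')$ is a \emph{mate} of $(x,y)$ if, for some $N$, we have $x'\in N(x)\cap N(y)$ and $y'\in N(x)\setminus N(y)$.
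\end{definition}

This relation is symmetric (exchange $N^+$ and $N^-$), and a pair may be its own mate. Two facts follow directly from the definitions.
\begin{itemize}
\item[(M1)] If $q$ is a mate of $p$, then $\bar p\to q$.
\item[(M2)] If $p\to q$, then $q\in[p]$ or $q$ is a mate of $\bar p$.
\end{itemize}

Reversing all arcs of $H$ exchanges $N^+$ with $N^-$ and tops with bottoms. It does not change $H^+$, the classes or the mates. We refer to this symmetry as \emph{reversal}.

\section{Warm-up: Closed Tournaments}\label{sec:warm}

In this section $H$ has no invertible pair. In particular, no class is its own dual.

The usual solution of 2-SAT \cite{APT} gives a closed tournament. Number the strong components of $H^+$ in topological order, let $\nu(p)$ be the number of the one containing $p$, and set
\[
T=\{p:\nu(p)>\nu(\bar p)\}.
\]
If $p\in T$ and $p\to q$, then $\nu(q)\ge\nu(p)>\nu(\bar p)\ge\nu(\bar q)$, so $q\in T$.

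A \emph{cover} is a set of pairs that contains $p$ or $q$ whenever $p$ and $q$ are mates. By (M1), $T$ is a cover. We fix an inclusion-minimal cover $F\subseteq T$.

\begin{definition}[Admissible set]
A set of pairs is \emph{admissible} if it is an asymmetric union of classes and contains $F$.
\end{definition}

The set $[F]\subseteq T$ is admissible. If $M$ is admissible and $C$ is a class with $\bar C\not\subseteq M$, then $M\cup C$ is admissible too.

\begin{lemma}\label{lem:closed}
Every admissible set $M$ is closed.
\end{lemma}
\begin{proof}
Let $p\in M$ and $p\to q$. By (M2), either $q\in[p]\subseteq M$, or $q$ is a mate of $\bar p$. In the second case $\bar p\notin F$, and so $q\in F\subseteq M$.
\end{proof}

\section{Obstructions to Min Ordering}

We prove the characterization with one additional equivalent condition.

\begin{theorem}\label{thm:char}
The following statements are equivalent for a digraph $H$.
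\begin{enumerate}
\item $H$ has a min ordering.
\item $H^+$ has no strong circuit.
\item $H$ has no invertible pair and no circular class.
\end{enumerate}
\end{theorem}

A min ordering is closed, so each strong component of $H^+$ lies either in it or in its dual. Neither of these contains a circuit, so 1 implies 2. In a circular class every pair $(x,y)$ is followed by some pair $(y,z)$. Such a class contains a circuit, which is strong, so 2 implies 3. The algorithm of the next section shows that 3 implies 1.

\section{Our Algorithm}

\subsection{Description of the algorithm}
The algorithm lists the vertices from first to last. Starting the order with a sequence $\sigma=v_1\dots v_k$ of distinct vertices commits us to the sets
\[
P_\sigma=\{(v_i,x): 1\le i\le k,\ x\notin\{v_1,\dots,v_i\}\}
\qquad\text{and}\qquad L_\sigma=[F\cup P_\sigma].
\]
We call $\sigma$ \emph{feasible} if $L_\sigma$ is asymmetric, and hence admissible. A class is \emph{free} for $\sigma$ if neither it nor its dual lies in $L_\sigma$.

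\begin{algorithm}[h]
\caption{Finding a min ordering of $H$}\label{alg}
\begin{algorithmic}[1]
\If{$H$ has an invertible pair or a circular class} \Return a strong circuit
\EndIf
\State Compute the closed tournament $T$ and a minimal cover $F\subseteq T$
\State Let $\sigma$ be the empty sequence
\While{some vertex is not in $\sigma$}
\State Append to $\sigma$ any vertex $v$ such that $\sigma v$ is feasible
\EndWhile
\State \Return $\sigma$
\end{algorithmic}
\end{algorithm}

\subsection{Justification of correctness}
Correctness rests on the following theorem.

\begin{theorem}[Extension Theorem]\label{thm:ext}
Suppose $H$ has no invertible pair and no circular class. If $\sigma$ is feasible, then some min ordering contains $L_\sigma$.
\end{theorem}

\begin{corollary}\label{cor:alg}
If $H$ has no invertible pair and no circular class, then Algorithm~\ref{alg} returns a min ordering.
\end{corollary}
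\begin{proof}
The empty sequence is feasible. Suppose $\sigma$ is feasible and omits some vertex. A min ordering containing $L_\sigma$ begins with $\sigma$; let $v$ be its next vertex. This ordering is closed and contains $F\cup P_{\sigma v}$, so it contains $L_{\sigma v}$. Thus $\sigma v$ is feasible, and the algorithm can continue. At the end, the admissible set $L_\sigma$ contains the linear order $P_\sigma$ and therefore equals it. By Lemma~\ref{lem:closed}, this order is closed.
\end{proof}

Sections~\ref{sec:walks} and~\ref{sec:triangles} describe the triangles of an admissible set. Section~\ref{sec:proof} deduces Theorem~\ref{thm:ext}, and Section~\ref{sec:time} gives the running time.

\section{Structure of Walks}\label{sec:walks}

In this section and the next, $H$ has no invertible pair and $M$ is any admissible set. A \emph{triangle} of $M$ is a triple $(x,y,z)$ whose three \emph{sides} $(x,y),(y,z),(z,x)$ lie in $M$. A walk in $H_3$ projects, on each side, to a congruent walk in $H_2$. Hence every triple in the component of a triangle is a triangle. The three sides can be interchanged by rotating the coordinates.

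\subsection{Neighbourhoods of a triangle}

\begin{lemma}\label{lem:local}
Let $(x,y,z)$ be a triangle, and fix $N$.
\begin{enumerate}
\item[(a)] Either $N(x)\cap N(y)\subseteq N(z)$ or $N(z)\subseteq N(x)\cap N(y)$.
\item[(b)] Let $x'\in N(x)$, $y'\in N(y)$ and $z'\in N(z)$. If none of them lies in all three neighbourhoods, then $H_3$ has an $N$-step from $(x,y,z)$ to $(x',y',z')$.
\item[(c)] If $(x,y,z)$ has no $N$-step, then one of $N(x),N(y),N(z)$ is contained in the other two.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $w\in N(x)\cap N(y)$ and $w\notin N(z)$. For any $u\in N(z)$ we have $(z,x)\to(u,w)$, so $(u,w)\in M$. If $u\notin N(y)$, then $(u,w)\to(z,y)\notin M$, which is impossible. So $u\in N(y)$. If now $u\notin N(x)$, then $(u,w)\to(y,x)\notin M$, which is also impossible.

(b) By the hypothesis, the second alternative of (a) fails for all three rotations of the triangle. So the first holds for all three, and no vertex lies in exactly two of the neighbourhoods. Hence each of $x',y',z'$ lies in exactly one.

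(c) Otherwise we could choose $x',y',z'$ as in (b).
\end{proof}

\begin{definition}[Shielded pair]
A pair $(x,y)$ is \emph{$N$-shielded} if there is a triangle $(x,y,z)$ with $N(x)\cap N(y)\subseteq N(z)$. It is \emph{shielded} if it is both $N^+$-shielded and $N^-$-shielded, possibly by different triangles.
\end{definition}

The next lemma is the only place where the minimality of $F$ is used.

\begin{lemma}\label{lem:shield}
No shielded pair belongs to $F$.
\end{lemma}
\begin{proof}
Let $p=(x,y)$ be shielded, and let $q=(x',y')$ be a mate of $p$ with respect to $N$. Take a triangle $(x,y,z)$ with $N(x)\cap N(y)\subseteq N(z)$, so that $x'\in N(z)$. If $y'\in N(z)$, then $q$ is a mate of $(z,y)$. Otherwise $q$ is a mate of $(x,z)$. In both cases $q$ has a mate outside $M$, and so $q\in F$.

Thus all mates of $p$ lie in $F\subseteq M$. Each of them has a mate outside $M$, so none of them is $p$. Hence $F\setminus\{p\}$ is a cover, and $p\notin F$ by minimality.
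\end{proof}

\subsection{Moving a triangle along two of its sides}

\begin{lemma}\label{lem:four}
Let $(a_0,b_0,c_0)$ be a triangle. Let $(a_i,b_i)$ and $(d_i,c_i)$, $0\le i\le k$, be congruent walks in $H_2$ with $d_0=b_0$. Then the triples $(a_i,b_i,c_i)$ form a walk in $H_3$ congruent to them. Moreover, if $(d_k,c_k)$ has an $N$-step, then $(a_k,b_k)$ is $N$-shielded.
\end{lemma}
\begin{proof}
Suppose $(a,b,c)$ and $(a,d,c)$ are triangles, and there is an $N$-step from $(d,c)$ to $(d',c')$. Since $d'\in N(d)\setminus N(c)$, Lemma~\ref{lem:local}(a) gives $N(c)\cap N(a)\subseteq N(d)$. Since $c'\in N(c)\setminus N(d)$, it follows that $c'\notin N(a)$. Applying Lemma~\ref{lem:local}(a) to $(a,b,c)$ now shows that $(a,b)$ is $N$-shielded.

Suppose there is also an $N$-step from $(a,b)$ to $(a',b')$. In the same way $N(c)\cap N(a)\subseteq N(b)$, and so $a'\notin N(c)$. By Lemma~\ref{lem:local}(b), there are $N$-steps from $(a,b,c)$ to $(a',b',c')$ and from $(a,d,c)$ to $(a',d',c')$. These two triples are again triangles, and both statements follow by induction.
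\end{proof}

\begin{lemma}[\cite{HHMN}]\label{lem:climb}
Let $P$ and $Q$ be constricted walks of the same net length $h$. Two climbers can go from the starts to the ends of $P$ and $Q$, moving back and forth along them, so that they trace congruent walks.
\end{lemma}
\begin{proof}
Add one formal forward step before and one after each walk. The \emph{altitude} of a position is the net length of the prefix ending there. Form a graph on the couples $(i,j)$ of positions on the two walks that have equal altitude. Join two couples if both positions differ by one.

The initial couple is the only one at altitude $0$, the final couple is the only one at altitude $h+2$, and each has degree one. Any other couple $(i,j)$ has even degree $\alpha\beta+(2-\alpha)(2-\beta)$, where $\alpha$ and $\beta$ count the higher neighbours of $i$ and of $j$. So a path joins the two couples of odd degree. Delete its two ends.
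\end{proof}

Lemmas~\ref{lem:four} and~\ref{lem:climb} together give the following.

\begin{corollary}\label{cor:glue}
Let $(a,b,c)$ be a triangle. Suppose $H_2$ has constricted walks of net length $h$ from $(a,b)$ to $(x,y)$ and from $(b,c)$ to $(y',z)$. Then $H_3$ has a walk of net length $h$ from $(a,b,c)$ to $(x,y,z)$.
\end{corollary}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $t=(a,b,c)$ be a triangle, and let $I$ be the set of net lengths of the walks in $H_3$ that start at $t$. Let $W$ be a walk in $H_2$ from $(a,b)$ to $(x,y)$, of net length $j$, all of whose prefixes have net length in $I$. Then $H_3$ has a walk of net length $j$ from $t$ to some triangle $(x,y,z)$. Moreover, $(x,y)$ is $N^+$-shielded if $j+1\in I$, and $N^-$-shielded if $j-1\in I$.
\end{lemma}
\begin{proof}
By going out and back along suitable walks, choose a closed walk $R$ at $t$ of net length zero that attains every altitude attained by $W$. If $j+1\in I$, let it attain $j+1$ as well. Let $s$ be a lowest and $s'$ a highest position on $R$. Define two walks in $H_2$.
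\begin{itemize}
\item $P$ follows the first side of $R$ from $s$ to the end of $R$, and then follows $W$.
\item $Q$ follows the second side of $R$ from $s$ to $s'$, along $R$ or its reverse.
\end{itemize}
Both stay between the altitudes of $s$ and $s'$. Append formal forward steps to $P$ until it reaches the altitude of $s'$, and apply Lemma~\ref{lem:climb}. Stop the climbers just before a formal step is first taken, or at the end if there is none. The first climber is then at $(x,y)$, at altitude $j$.

Lemma~\ref{lem:four} gives a walk in $H_3$ from $s$ to some $(x,y,z)$. Preceded by the part of $R$ from $t$ to $s$, it has net length $j$. If $j+1\in I$, then formal steps were appended, so the second climber was stopped just before a forward step. By Lemma~\ref{lem:four}, $(x,y)$ is $N^+$-shielded. The statement about $N^-$ follows by reversal.
\end{proof}

\section{Structure of Triangles}\label{sec:triangles}

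Let $K$ be a component of $H_3$ consisting of triangles of $M$. For $i=1,2,3$, the $i$-th sides of these triangles lie in one class, called a \emph{side class} of $K$. Its height is at least that of $K$. If the two heights are equal and finite, then the projection preserves levels.

\begin{corollary}\label{cor:onto}
If a side class $C$ has the same height as $K$, then the projection of $K$ to $C$ is onto. If this height is infinite, then all pairs of $C$ are shielded. If it is finite, then all pairs below the top are $N^+$-shielded, and all pairs above the bottom are $N^-$-shielded.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:lift} applies to every walk in $C$ that starts at the projection of a triangle of $K$.
\end{proof}

\begin{lemma}\label{lem:product}
If $K$ is balanced, then its top and its bottom are each a Cartesian product of three sets of vertices.
\end{lemma}
\begin{proof}
Let $(x,y,z)$ and $(x',y',z')$ lie in the top. Walks to them from one bottom triangle are constricted and have the same net length. Apply Corollary~\ref{cor:glue} to the first side of the first walk and the second side of the second. It shows that $(x,y,z')$ lies in the top. By rotation, any coordinate can be exchanged in this way, so the top is a product. For the bottom, use reversal.
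\end{proof}

Name the vertices $1,\dots,n$ in order of non-decreasing in-degree. In the rest of this section and in the next, vertices are compared as integers.

\begin{definition}[Rank]
Let $D$ be a component of $H_2$ or $H_3$. If $D$ has finite height $h$, then $\rank D=(h,\mu)$, where $\mu$ is the maximum, over the tuples in the bottom of $D$, of the least entry of the tuple. These ranks are compared lexicographically. If $D$ is unbalanced, then $\rank D=\infty$.
\end{definition}

Dual classes have equal rank. Every side class of $K$ has rank at least $\rank K$, since dropping an entry of a tuple cannot decrease its least entry.

\begin{lemma}\label{lem:key}
Some side class of $K$ has the same rank as $K$ and consists of shielded pairs.
\end{lemma}
\begin{proof}
If $K$ is unbalanced, this follows from Corollary~\ref{cor:onto}. So let $K$ have finite height $h$, bottom $X_1\times X_2\times X_3$ and top $Y_1\times Y_2\times Y_3$. Choose $i$ to minimize $\max X_i$, and choose $j$ to minimize the largest out-degree in $Y_j$. After a rotation we may assume $i,j\in\{1,2\}$. We show that the first side class $C$ has the required properties.

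Let $(x,y)\in X_1\times X_2$ and $z=\max X_3$. The triangle $(x,y,z)$ has no backward step. By Lemma~\ref{lem:local}(c), one of $N^-(x),N^-(y),N^-(z)$ is contained in the other two. By the choice of $i$, the in-degree of $z$ is at least that of $x$ or that of $y$. So we may take the contained set to be $N^-(x)$ or $N^-(y)$. Hence $(x,y)$ is $N^-$-shielded and has no backward step in $H_2$. The same argument, with $z\in Y_3$ of largest out-degree, shows that each pair in $Y_1\times Y_2$ is $N^+$-shielded and has no forward step.

Consider a walk in $C$ that starts at the first side of a bottom triangle. Its altitude cannot leave the interval $[0,h]$. Indeed, by Lemma~\ref{lem:lift}, it would first do so by a backward step from $X_1\times X_2$ or by a forward step from $Y_1\times Y_2$. So $C$ has height $h$. By Corollary~\ref{cor:onto}, its bottom is $X_1\times X_2$, its top is $Y_1\times Y_2$, and all its pairs are shielded. Finally, $\rank C=(h,\max X_i)=\rank K$.
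\end{proof}

\section{Proof of Correctness}\label{sec:proof}

We now prove Theorem~\ref{thm:ext}. Fix a feasible sequence $\sigma=v_1\dots v_k$; ``free'' means free for $\sigma$. We extend $L_\sigma$ to an admissible tournament without triangles. Such a tournament is a linear order, and it is a min ordering by Lemma~\ref{lem:closed}.

\begin{claim}\label{cl:free}
Let $M\supseteq L_\sigma$ be admissible, and let $K$ be a component of $H_3$ consisting of triangles of $M$. Then $K$ has a free side class whose rank equals $\rank K$. If $K$ is unbalanced, then all three side classes are free.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:key} and Corollary~\ref{cor:onto}, it suffices to show that a class $C\subseteq M$ of shielded pairs is free. No triangle of $M$ contains a vertex of $\sigma$, because the earliest such vertex would be the first entry of two sides. Hence $C$ is disjoint from $P_\sigma$. It is disjoint from $F$ by Lemma~\ref{lem:shield}, so $C\not\subseteq L_\sigma$. Also $\bar C\not\subseteq L_\sigma$, since $M$ is asymmetric.
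\end{proof}

\subsection{Phase one: unbalanced classes}
Fix any linear order $\prec$ on the subsets of $V$. Let $M$ consist of $L_\sigma$ and all free unbalanced classes $C$ with $\tail(C)\prec\head(C)$. No class is circular, so this selects exactly one of $C,\bar C$ for each free unbalanced class $C$. In particular, $M$ is admissible.

Suppose $M$ has a triangle, with component $K$. All free classes in $M$ have rank $\infty$. By Claim~\ref{cl:free}, $K$ is therefore unbalanced and its three side classes are free. Let $Z_i$ be the set of $i$-th entries of the triangles of $K$. By Corollary~\ref{cor:onto}, the tail and head sets of the side classes are $(Z_1,Z_2)$, $(Z_2,Z_3)$ and $(Z_3,Z_1)$. Thus $Z_1\prec Z_2\prec Z_3\prec Z_1$, which is impossible. So $M$ has no triangle.

\subsection{Phase two: balanced classes}
Call a class \emph{undecided} if neither it nor its dual lies in the current set $M$. While there is such a class, take an undecided class $C$ of maximum rank $(h,c)$. We show that $C$ or $\bar C$ can be added to $M$ without creating a triangle. Since the ranks are taken in non-increasing order, every free class already in $M$ has rank at least $(h,c)$.

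\begin{claim}\label{cl:apex}
Let $D\in\{C,\bar C\}$, and let $(x,y)$ be a bottom pair of $D$ with $\min(x,y)=c$. Suppose $M\cup D$ has a triangle. Then there is a vertex $z>c$ such that $(y,z)$ and $(z,x)$ lie in $M$, and each of them starts a constricted walk of net length $h$ in $H_2$.
\end{claim}
\begin{proof}
The triangle has a side in $D$, which we may take to be the first. Let $K$ be its component, so that $\rank K\le\rank D=(h,c)$. By Claim~\ref{cl:free}, $\rank K$ is the rank of a free class in $M\cup D$. Hence $\rank K=(h,c)$.

Let $X_1\times X_2\times X_3$ be the bottom of $K$. By Corollary~\ref{cor:onto}, $(x,y)\in X_1\times X_2$. Put $z=\max X_3$, so that $z\ge c$ by the definition of rank. Then $(x,y,z)$ is a bottom triangle. Its entries are distinct, so $z>c$. A walk from it to the top of $K$ projects to the two required walks.

If $D$ were also the second or third side class of $K$, that projection would be onto as well. This would give $\tail(D)=\head(D)$, but no class is circular. So $(y,z)$ and $(z,x)$ lie in $M$.
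\end{proof}

Exchanging $C$ and $\bar C$ if necessary, we may assume that $C$ has a bottom pair $(c,a)$ with $a>c$. Suppose both $M\cup C$ and $M\cup\bar C$ have a triangle. Applying Claim~\ref{cl:apex} to $(c,a)$ and to $(a,c)$ gives vertices $b,d>c$ with
\[
(a,b),\ (b,c),\ (c,d),\ (d,a)\in M .
\]
Here $b\ne d$, since $M$ is asymmetric. Neither $(b,d)$ nor $(d,b)$ lies in $M$, since they would complete the triangles $(d,a,b)$ and $(b,c,d)$ respectively. So the class $E$ of $(b,d)$ is undecided.

The set $M\cup E$ is admissible and has the triangle $(d,a,b)$. Its sides $(d,a)$ and $(a,b)$ start constricted walks of net length $h$. By Corollary~\ref{cor:glue}, the triangle starts a walk of net length $h$, and hence so does its third side $(b,d)$. Therefore either $E$ has height greater than $h$, or it has height $h$ and $(b,d)$ lies in its bottom. Since $b,d>c$, both cases give $\rank E>(h,c)$. This contradicts the choice of $C$.

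So $C$ or $\bar C$ can be added. When no undecided class remains, $M$ is an admissible tournament without triangles. This proves Theorem~\ref{thm:ext}, and with it Corollary~\ref{cor:alg} and Theorem~\ref{thm:char}. \qed

\section{Implementation and Time Complexity}\label{sec:time}

Isolated vertices can be set aside and placed last, so we assume $n\le 2m$.

\paragraph{Preparation.}
Every arc of $H^+$, every arc of $H_2$ and every two mates arise from two arcs of $H$. With an adjacency matrix we can list them all in time $O(m^2)$. The strong components, the classes, the test for invertible pairs and the tournament $T$ take the same time.

To find $F$, start with $T$ and scan its pairs once. Delete a pair if it is not its own mate and all its mates are still present. The set remains a cover, and a pair that is kept never becomes removable later. So the result is a minimal cover, found in time $O(m^2)$.

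Using an array indexed by $V$, we compare $\tail(C)$ with $\head(C)$ in time $O(|C|)$ for each class $C$. If they are equal, following pairs of $C$ until a vertex repeats gives a strong circuit. During this pass we also \emph{mark} each pair $(x,v)$ whose class contains a pair of the form $(v,y)$.

\paragraph{The greedy loop.}
Let $\sigma$ be feasible, and let $U$ be the set of vertices not in $\sigma$. For $x,v\in U$, say that $(x,v)$ \emph{blocks} $v$ if it lies in $L_\sigma$, or if it is marked and its class is free.

We claim that $\sigma v$ is feasible exactly when no pair blocks $v$. The set $L_{\sigma v}$ is obtained from $L_\sigma$ by adding the classes of the pairs $(v,y)$ with $y\in U\setminus\{v\}$. It fails to be asymmetric in just two cases: an added class has its dual in $L_\sigma$, or two added free classes are dual to each other. The first case says that $(x,v)\in L_\sigma$ for some $x\in U$. The second says that a free class contains pairs $(x,v)$ and $(v,y)$, where $x,y\in U$ holds automatically because the class is free. This proves the claim.

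For each $v\in U$ we keep the number of pairs that block it. In each round we find a vertex with count zero and scan the pairs containing it, in time $O(n)$. The status of $(x,v)$ needs updating only when $x$ leaves $U$ or when its class stops being free, and each of these happens at most once. So the whole loop takes time $O(n^2)$.

Algorithm~\ref{alg} therefore runs in time $O(m^2)$. Together with Theorem~\ref{thm:char} and Corollary~\ref{cor:alg}, this proves Theorem~\ref{thm:main}. \qed

\section{Conclusions}

We have reproved the obstruction characterization of bi-arc digraphs and the quadratic bound for finding a min ordering. The proof shows in addition that a strong circuit, if one exists, can be taken to be an invertible pair or to lie in a single circular class. The other results of \cite{HRR}, on set and cyclic polymorphisms and on structures of higher arity, are not treated here. The time our algorithm takes is dominated by its work on the pair digraph, which suggests the following question.

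\begin{open-problem}
Can a min ordering of a bi-arc digraph be found in time $O(nm)$?
\end{open-problem}

\end{document}
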